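# Small solutions of the zero-mass Schrödinger–Poisson–Slater equation without symmetry and below the exponent 18/7

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Perera found one nonzero solution of the zero-mass Schrödinger–Poisson–Slater equation when the nonlinearity is subscaled near zero, nonresonant at infinity, and subject to a global inequality. We show that their conditions near zero alone give infinitely many solutions, with no oddness assumption. We also construct infinitely many positive solutions when the nonlinearity behaves like $t^{q-1}$ near zero with $12/5<q<18/7$. In this range the energy is not defined on the radial Coulomb–Sobolev space. The bound $12/5$ is sharp.

## 1. Introduction

We study
$$-\Delta u+\phi_u u=f(|x|,u)\quad\text{in }\mathbb R^3,\qquad \phi_u=\frac1{4\pi|x|}*u^2. \tag{1}$$
Let $X$ be the space of radial $u\in\mathcal D^{1,2}(\mathbb R^3)$ with $\|u\|^2=\int|\nabla u|^2+(\int\phi_uu^2)^{1/2}<\infty$. Put $F(r,t)=\int_0^tf(r,\cdot)$ and
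$$I(u)=\frac12\int|\nabla u|^2+\frac14\int\phi_uu^2,\qquad \Phi(u)=I(u)-\int F(|x|,u).$$
Ruiz [R] proved that $X$ is a reflexive Banach space, that radial test functions are dense in it, and that it embeds compactly in $L^q$ for $18/7<q<6$. There is no embedding for $q\le18/7$ [R, MMV].

### Previous results

For $f=|t|^{q-2}t$ with $18/7<q<3$, Ruiz [R] found a positive solution, and Mercuri and Perera [MP] found infinitely many solutions. Liu and Perera [LP] considered nonlinearities that are *subscaled near zero*:
$$F(r,t)/|t|^3\to+\infty\quad\text{as }t\to0,\ \text{uniformly in }r. \tag{2}$$
Their main result [LP, Theorem 1.1] gives **one** nonzero solution if $f=f(t)$ is continuous, satisfies (2), and also satisfies the following conditions:

- $|f(t)-\lambda|t|t|\le C(|t|^{q_+-1}+|t|^{q_--1})$ on $\mathbb R$, with $q_\pm\in(18/7,3)$;
- $\lambda$ is not an eigenvalue of $-\Delta u+\phi_uu=\lambda|u|u$;
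- $3F(t)>f(t)t\ge0$ for all $t\ne0$.

For **odd** $f$ they obtain infinitely many solutions [LP, Theorem 1.2]. The later papers [MMP, P] treat more general operators, again above the embedding exponent. To our knowledge, all previous results giving infinitely many solutions of (1) require oddness, and no nonzero solution was known for a pure power with $q\le18/7$.

### New results

**Theorem A.** *Let $f\in C([0,\infty)\times[-\delta_0,\delta_0])$ satisfy (2) and $|f(r,t)|\le C|t|^{q-1}$ for some $q>18/7$. Then (1) has nonzero solutions $u_n\in X$ with $\Phi(u_n)\le0$ and $\|u_n\|+|u_n|_\infty\to0$.*

Thus the hypotheses of [LP, Theorem 1.1] give infinitely many solutions. Moreover, nonresonance, the inequalities $3F>ft\ge0$, autonomy, and all conditions at infinity can be dropped. Theorem A also removes oddness from [LP, Theorem 1.2].

**Theorem B.** *Let $12/5<q<18/7$. Let $f=f(t)$ be Lipschitz on $[0,\delta_0]$, with $f(t)/t^{q-1}\to a>0$ as $t\to0^+$. Then (1) has positive classical solutions $u_n\in X\cap H^2(\mathbb R^3)$ with $\|u_n\|+|u_n|_\infty\to0$.*

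The bound $12/5$ cannot be lowered. For $f=|t|^{q-2}t$, the known Nehari and Pohozaev identities [IR, MMV] give
$$\frac34\int|\nabla u|^2=\Big(\frac54-\frac3q\Big)\int|u|^q.$$
Hence there is no nonzero solution in $X\cap L^q$ when $2<q\le12/5$.

**Corollary.** *Let $f$ be Lipschitz near $0$, with $f(t)/(|t|^{q-2}t)\to a_\pm>0$ as $t\to0^\pm$. If $12/5<q<3$ and $q\ne18/7$, then (1) has infinitely many solutions in $X$.*

The exponent $q=18/7$ is not settled here.

### Methods

Theorem A follows the scheme of Clark's theorem in Kajikiya's form [K]. We replace symmetric sets by sets of functions with at most $k$ sign changes. The nonincrease of sign changes under tridiagonal cooperative dynamics is classical [S]. Ianni [I] used its parabolic analogue for the equation with positive mass.

Theorem B is proved by shooting, and its solutions oscillate rapidly on a spherical shell. Describing such solutions by an adiabatic invariant follows the work of Felmer, Martínez and Tanaka on local equations [FMT, FM]. Here the potential is generated by the solution and must be made to vanish at infinity.

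Section 2 is independent of Sections 3 and 4. The letters $c,C$ denote positive constants.

## 2. Proof of Theorem A

### 2.1. Reduction

The hypotheses force $q<3$. Multiply $f$ by a continuous cutoff in $t$ that equals $1$ near $0$ and is supported in $(-\delta_0,\delta_0)$. Then $|f|\le C|t|^{q-1}$ everywhere and $f(r,t)/t$ is bounded.

Now $\Phi\in C^1(X)$, the term $\int F$ is weakly sequentially continuous, and $\Phi$ is weakly sequentially lower semicontinuous. For $u_t(x)=t^2u(tx)$ we have $I(u_t)=t^3I(u)$ and $\int|u_t|^q=t^{2q-3}\int|u|^q$. Hence $\int|u|^q\le CI(u)^{(2q-3)/3}$. So $\Phi$ is bounded below and $\mathcal B=\{\Phi\le0\}$ is bounded.

Set $|u|_*^2=\int_0^\infty ru^2\,dr$. Since $|x-y|\le2R$ for $x,y\in B_R$, we have $\int_{B_R}u^2\le CR^{1/2}\|u\|^2$. Dyadic summation and Hölder's inequality give, respectively,
$$\int_R^\infty ru^2\,dr\le CR^{-1/2}\|u\|^2,\qquad \int_0^Rru^2\,dr\le CR|u|_6^2.$$
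By Rellich's theorem, weak convergence in $X$ therefore implies convergence in $|\cdot|_*$. Newton's formula gives
$$\phi_u(r)=\int_0^\infty\frac{t^2u(t)^2}{\max(r,t)}\,dt,\qquad |\phi_u-\phi_v|_\infty\le|u-v|_*|u+v|_*. \tag{3}$$
In particular $W_u=\phi_u-f(|x|,u)/u$ is bounded uniformly for $u\in\mathcal B$. The quotient is taken to be $0$ where $u=0$.

It suffices to find critical points $u_n\in\mathcal B\setminus\{0\}$ with $|u_n|_*\to0$. Indeed, then $u_n\rightharpoonup0$, so $I(u_n)\le\int F(|x|,u_n)\to0$. Since $\Delta u_n=W_{u_n}u_n$, local elliptic estimates give $|u_n|_\infty\le C|u_n|_6\to0$. Thus the cutoff is inactive for large $n$.

### 2.2. Discretization and sign changes

Let $X_n$ consist of the continuous radial functions that are affine in $r$ between the nodes $r_i=i2^{-n}$ and vanish for $r\ge2^n$. These spaces increase with $n$. Their union is dense in $X$, because the interpolants of a radial test function converge in $H^1$ and have supports in a fixed ball.

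Write $u=\sum u_ie_i$ in the basis of hat functions. Put $\omega_i=\int_0^\infty re_i\,dr$ and $|u|_n^2=\sum\omega_iu_i^2$. Then
$$|u|_*\le|u|_n\le C|u|_*\qquad(u\in X_n), \tag{4}$$
with $C$ independent of $n$. The first inequality follows from $u^2\le\sum u_i^2e_i$. For the second, the maximum of $u^2$ on $[r_i,r_{i+1}]$ is at most a constant times its mean over the outer half of this cell, where $r\ge r_{i+1}/2$.

Let $D_n(u)$ be the gradient of $\Phi|_{X_n}$ for the Euclidean norm $|\cdot|_n$. Let $\Sigma_k\subset X_n\setminus\{0\}$ be the set of functions whose nodal values, after zeros are deleted, change sign at most $k$ times.

**Lemma 1.** *For each large $n$ there is $\tau_n>0$ such that $u-\tau D_n(u)\in\Sigma_k$ whenever $u\in\Sigma_k\cap\mathcal B$ and $0\le\tau\le\tau_n$.*

*Proof.* We have
$$D_n(u)_i=\omega_i^{-1}\sum_ja_{ij}u_j,\qquad a_{ij}=\int_{\mathbb R^3}(\nabla e_i\cdot\nabla e_j+W_ue_ie_j).$$
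The matrix $(a_{ij})$ is tridiagonal. Its off-diagonal entries are nonpositive once $4^n\ge\sup_{\mathcal B}|W_u|_\infty$.

For small $\tau$, uniformly in $u\in\mathcal B\cap X_n$, the matrix $\mathrm{Id}-\tau(\omega_i^{-1}a_{ij})$ has diagonal entries at least $3/4$ and off-diagonal entries in $[0,1/4]$. Gaussian elimination then has pivots at least $1/2$. So this matrix is a product of a positive diagonal matrix and elementary matrices that add a nonnegative multiple of one coordinate to an adjacent one.

Under such an operation, the changed coordinate keeps its sign, becomes zero, or takes the sign of its neighbour. Thus every factor is invertible and does not increase the number of sign changes. ∎

Define $\ell_j(u)=\int_0^\infty u(r)e^{-(j+1)r}r\,dr$ for $j\ge0$. These functionals are continuous on $X$. By the Weierstrass theorem, they all vanish only at $u=0$.

**Lemma 2.** *Let $k\ge1$, and let $\theta_0,\dots,\theta_k\in X_n\setminus\{0\}$ be nonnegative and supported in successive disjoint intervals. Define $\Gamma_0:S^k\to\Sigma_k$ by $\Gamma_0(\xi)=\sum\xi_j\theta_j$. If $\Gamma$ is homotopic to $\Gamma_0$ in $\Sigma_k$, then $\ell_0,\dots,\ell_{k-1}$ have a common zero on $\Gamma(S^k)$.*

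*Proof.* For $u\in\Sigma_k$ there is a nonzero polynomial $\pi$ of degree at most $k$ with $\pi(e^{-r})u(r)\ge0$ for all $r$. Hence $L=(\ell_0,\dots,\ell_k)$ does not vanish on $\Sigma_k$. In particular, $L\circ\Gamma_0$ is the restriction of an invertible linear map. Therefore $L\circ\Gamma/|L\circ\Gamma|$ has degree $\pm1$, and so takes the value $(0,\dots,0,1)$. ∎

**Lemma 3.** *Let $b\le0$. If $Y=\{\Phi\le b,\ \rho_1\le|u|_*\le\rho_2\}$ contains no critical point, then there is $\beta>0$ with $|D_n|_n\ge\beta$ on $Y\cap X_n$ for all large $n$.*

*Proof.* Otherwise, along a subsequence, there are $u_n\in Y\cap X_n$ with $|D_n(u_n)|_n\to0$ and $u_n\rightharpoonup u\in Y$. For fixed $v\in\bigcup X_m$, (4) gives $\Phi'(u_n)v\to0$. By (3) and the compact embeddings, $\Phi'(u)v=0$. By density, $u$ is critical. ∎

### 2.3. The deformation

Suppose that, for some $\rho>0$, no critical point in $\mathcal B$ satisfies $0<|u|_*\le4\rho$. Take $\beta$ from Lemma 3 for $Y=\{\Phi\le0,\ \rho\le|u|_*\le4\rho\}$. There is $k\geq1$ such that
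$$\ell_0(u)=\dots=\ell_{k-1}(u)=0\quad\Longrightarrow\quad\Phi(u)>-\beta\rho/2. \tag{5}$$
Otherwise counterexamples for $k\to\infty$ would lie in $\mathcal B$ and tend weakly to $0$, contradicting lower semicontinuity.

Choose $k+1$ nonzero, nonnegative radial test functions supported in successive disjoint annuli. Consider their linear combinations $u$ with coefficients in $S^k$. By (2), for any $M$ and all small $t$,
$$\Phi(u_t)\le t^3\Big(I(u)-M\int|u|^3\Big),\qquad |u_t|_*=t|u|_*.$$
Fix $M$ large and then $t$ small, and interpolate. For all large $n$ we obtain a map $\Gamma_0$ as in Lemma 2 on whose image $\Phi\le b$ and $|u|_*<\rho$. Here $b<0$ does not depend on $n$.

Take $\beta'$ from Lemma 3 for $Y'=\{\Phi\le b,\ |u|_*\le4\rho\}$, and fix $n$ large. The set $Y'\cap X_n$ is compact. So we can choose $\tau\in(0,\tau_n]$ such that, on this set and for $0\le\sigma\le\tau$,
$$\Phi(u-\sigma D_n(u))\le\Phi(u)-\tfrac\sigma2|D_n(u)|_n^2,\qquad \sigma|D_n(u)|_n\le\rho.$$
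Let $\chi:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,3\rho]$ and to $0$ on $[4\rho,\infty)$. Put
$$Tu=u-\tau\chi(|u|_*)D_n(u).$$
By Lemma 1, $T$ maps $\Sigma_k\cap\{\Phi\le b\}$ into itself and is homotopic there to the identity. Also
$$\Phi(Tu)\le\Phi(u)-\tfrac12|D_n(u)|_n\,|Tu-u|_n.$$

While $|u|_*\le3\rho$, each step lowers $\Phi$ by at least $\tau\beta'^2/2$. Since $\Phi$ is bounded below, there is $N$ such that every orbit starting on $\Gamma_0(S^k)$ reaches $|u|_*>3\rho$ within $N$ steps. Each step has length at most $\rho$. By (4), the steps that start in $Y$ therefore have total length at least $\rho$.

Hence $\Phi\le-\beta\rho/2$ on $T^N\Gamma_0(S^k)$. This contradicts Lemma 2 and (5), and proves Theorem A. ∎

## 3. The averaged problem for Theorem B

From now on $12/5<q<18/7$. Set
$$K=\frac1{q-2}\in\Big(\frac74,\frac52\Big),\qquad p=2K+1\in\Big(\frac92,6\Big),\qquad \kappa=\frac{4(q-2)}{q+2}\in\Big(\frac4{11},\frac12\Big).$$
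Note that $2K+\frac12=\frac2\kappa$.

### 3.1. An oscillator

For a constant $V>0$ consider
$$\ddot w=Vw-w_+^{q-1},\qquad E=\tfrac12\dot w^2-\tfrac12Vw^2+\tfrac1qw_+^q. \tag{6}$$
A solution that is nonnegative on $(-\infty,0]$ has $E_{\min}(V)\le E\le0$, where $E_{\min}(V)=-V^p/(2p)$. It is of one of three kinds:

- the constant $V^K$, if $E=E_{\min}$;
- a nonconstant positive periodic solution, if $E_{\min}<E<0$;
- zero or a positive homoclinic solution, if $E=0$.

Let $T$ be the period, $\langle\cdot\rangle$ the time average, and $J(E,V)$ the area enclosed by the energy level in $\{w\ge0\}$. The functions $J$, $\langle w^2\rangle$ and $\langle\dot w^2\rangle$ are continuous for $E_{\min}\le E\le0$ and smooth inside. Both averages vanish at $E=0$. From $J=2\int_0^\infty(2E+Vw^2-\frac2qw^q)_+^{1/2}dw$ we get, on periodic orbits,
$$J=T\langle\dot w^2\rangle,\qquad \partial_EJ=T,\qquad \partial_VJ=\tfrac12T\langle w^2\rangle. \tag{7}$$

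The scaling $w\mapsto\lambda^Kw(\sqrt\lambda\,\cdot)$ multiplies $V$, $J$ and $\langle w^2\rangle$ by $\lambda$, $\lambda^{2/\kappa}$ and $\lambda^{2K}$, respectively. In particular $J(0,V)=J_0V^{2/\kappa}$ with $J_0>0$.

For $\psi\ge1$ define $G(\psi)\ge0$ by $J(-G(\psi)/2,\psi)=J_0$. Let $g(\psi)=\langle w^2\rangle$ on this orbit. Then $G(1)=g(1)=0$, and $G'=g$ by (7). By scaling, $g(\psi)/\psi^{2K}$ is bounded and tends to $1$ as $\psi\to\infty$.

**Lemma 4.** *For $\psi\ge1$,*
$$(\psi-\psi^{-1})g\le pG\le\psi g, \tag{8}$$
$$\psi-1\le C\sqrt G,\qquad \sqrt G\le Cg. \tag{9}$$

*Proof.* Let $\psi>1$. Multiplying (6) by $w$ gives $\langle w^q\rangle=\langle\dot w^2\rangle+\psi g$. Averaging the energy then gives
$$\psi g=pG+\frac{4J_0}{\kappa T}.$$
This proves the second inequality in (8).

The function $S(w)=(\psi w^2-\frac2qw^q)^{1/2}$ is concave between its zeros. Indeed, with $\zeta=2w^{q-2}/(q\psi)$,
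$$S'=\sqrt\psi\Big(\sqrt{1-\zeta}-\frac{(q-2)\zeta}{2\sqrt{1-\zeta}}\Big),$$
which is decreasing. So the body $\{(w,y,h):\sqrt{y^2+h^2}\le S(w)\}$ is convex. Its section at height $h$ has area $J(-h^2/2,\psi)$. By the Brunn–Minkowski inequality, the square root $\chi(h)$ of this area is concave on its support.

At $h=\sqrt G$, the inequality $\chi(0)\le\chi(h)-h\chi'(h)$ gives
$$GT\ge2J_0(\psi^{1/\kappa}-1)\ge J_0(\psi^2-1)/\kappa.$$
The last step uses $\kappa<1/2$. Hence $\psi g\le\big(p+\frac4{\psi^2-1}\big)G$. Since $p>4$, this proves (8).

As $\psi\downarrow1$ the orbit approaches the homoclinic loop of a hyperbolic saddle. So $T=O(\log(1/G))$ and $g\ge c/T$. Together with the behaviour at infinity, this gives $\sqrt G\le Cg$. Then $(\sqrt G)'\ge c$, which completes (9). ∎

### 3.2. Profiles

Given a continuous nonincreasing function $\mu$ with $\mu(0)=1$, define
$$V(r)=\frac1r\int_0^r\mu_+,\qquad \gamma=-\frac{rV'}V=1-\frac{\mu_+}V. \tag{10}$$
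Then $0<V\le1$, $0\le\gamma\le1$, and $rV$ is nondecreasing.

For $s>0$ we define the *profile* $\mu_s$ as follows. It equals $1$ on $[0,s]$. It then solves
$$\mu'=-r(s/r)^{2K\kappa}g(\psi),\qquad \psi=(r/s)^\kappa V, \tag{11}$$
up to the first radius $R(s)\in(s,\infty]$ at which $\psi$ returns to $1$. After $R(s)$ it is constant. We write $\gamma_s$ for the associated function $\gamma$.

Since $r\psi'=(\kappa-\gamma)\psi$, the function $\psi$ leaves $1$ transversally. The profile exists and is unique. Indeed, the system is locally Lipschitz where $\psi>1$. Near a transversal crossing of $\psi=1$ we use $\psi$ as the independent variable, and the resulting system for $(r,\mu)$ is Lipschitz in the unknowns.

**Lemma 5.** *For every $s>0$ we have $R(s)<\infty$ and $\gamma_s(R(s))>\kappa$. Both quantities are continuous in $s$. Moreover, $\mu_s(\infty)>0$ for large $s$, and $\mu_s(\infty)<0$ for small $s$.*

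*Proof.* Use $t=\log(r/s)$, with dots for $t$-derivatives. Set
$$d=1-2\kappa,\qquad k=\kappa(1-\kappa),\qquad \nu=3\kappa/2,\qquad \Lambda=s^2e^{\nu t}.$$
Our range of $q$ is exactly the range in which $\nu>2d>0$. As long as $\mu>0$ and $\psi>1$,
$$\ddot\psi+d\dot\psi-k\psi+\Lambda g(\psi)=0,\qquad \dot\gamma=\frac{\Lambda g(\psi)}{\psi}-\gamma(1-\gamma), \tag{12}$$
with $\psi(0)=1$, $\dot\psi(0)=\kappa$ and $|\dot\psi|\le\psi$.

*A monotone quantity.* Put
$$\mathcal E=\dot\psi^2+2\Lambda G,\qquad H=e^{dt}\big[\mathcal E-(k-d\dot\psi/\psi)(\psi^2-1)\big].$$
Differentiation gives $\dot{\mathcal E}=-2d\dot\psi^2+2k\psi\dot\psi+2\nu\Lambda G$ and
$$e^{-dt}\dot H=d\,\dot\psi^2/\psi^2+\Lambda\big[2(\nu+d)G-d(\psi-\psi^{-1})g\big].$$
This is nonnegative by (8), since $2(\nu+d)>6d>pd$. As $d\dot\psi/\psi\le d\kappa<k$, we conclude that
$$\mathcal E\ge e^{-dt}H\ge\kappa^2e^{-dt}. \tag{13}$$

*A bound on the duration.* Fix $h\in(0,1]$. We claim that if $\mu>0$ and $\psi>1$ for $0<t<t_0+h$, where $t_0\ge0$, then
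$$s\,e^{(\nu/2-d)t_0}\le C_h. \tag{14}$$
We may assume that $\Lambda_0=\Lambda(t_0)$ is large. Let $U=[t_0,t_0+h]$.

By (12), $\int_U\Lambda g/\psi\le2$. Since $g\ge c(\psi-1)$, we have $\psi\le2$ somewhere in $U$, and hence $\psi\le2e$ throughout $U$. Therefore $\int_U\Lambda g+\int_U|\ddot\psi|\le C$.

Both $G$ and $|\dot G|$ are at most $Cg$ on $U$, so $\sup_UG\le C_h/\Lambda_0$. By (9), $\sup_U(\psi-1)\le C_h\Lambda_0^{-1/2}$. It follows that
$$\int_U\dot\psi^2=\big[(\psi-1)\dot\psi\big]_{t_0}^{t_0+h}-\int_U(\psi-1)\ddot\psi\le C_h\Lambda_0^{-1/2},$$
$$\int_U\Lambda G\le C\sup_U\sqrt G\int_U\Lambda g\le C_h\Lambda_0^{-1/2}.$$
Comparison with (13) proves (14).

*Return.* By (14), in finite time either $\mu$ reaches $0$ or $\psi$ returns to $1$. In the first case $\gamma=1$ from then on, so $\psi$ returns to $1$ transversally. In the second case (13) shows that the return is transversal. Thus $R(s)<\infty$ and $\gamma_s(R(s))>\kappa$. Continuity in $s$ follows from uniqueness and transversality.

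*Large $s$.* For $t\le1$, while (12) holds, we have $\dot{\mathcal E}\le C+\nu\mathcal E$ with $C$ independent of $s$. Also $\mathcal E(0)=\kappa^2<(1-\kappa)^2$. So there is $h>0$, independent of $s$, such that $\mathcal E$ cannot reach $(1-\kappa)^2$ by time $h$. At a first zero of $\mu$ we would have $\dot\psi=-(1-\kappa)\psi$. Hence $\mu$ stays positive up to time $h$ or the return, whichever comes first. By (14) with $t_0=0$, the return comes first for large $s$. Thus $\mu_s(\infty)>0$.

*Small $s$.* Suppose $\mu_s(\infty)\ge0$ along a sequence $s\to0$. Then $-\Delta V=V^{2K}g(\psi)/\psi^{2K}$ for $s<r<R(s)$, and $\mu\ge1-Cr^2$ everywhere. So $\gamma<\kappa$ and $V\ge1/2$ on an interval $[0,r_0]$ independent of $s$. Hence $R(s)>r_0$, and $V\ge r_0/(2r)$ for $r\ge r_0$.

It follows that $\psi\to\infty$ locally uniformly on $(0,\infty)$, and that $R(s)\to\infty$. A subsequence of the functions $V$ therefore converges to a positive solution of $-\Delta V=V^{2K}$ on $\mathbb R^3$. No such solution exists for $1<2K<5$ [GS]. ∎

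Fix $s_0<s_1$ with $\mu_{s_0}(\infty)<0<\mu_{s_1}(\infty)$. Beyond $R(s)$ we have $r\gamma_s'=-\gamma_s(1-\gamma_s)\ge-1/4$. So we can fix $\delta>0$ such that, with $R_j=R_j(s)=R(s)+j\delta$,
$$\gamma_s>\kappa\quad\text{on }[R(s),R_3(s)]\quad\text{for all }s\in[s_0,s_1]. \tag{15}$$

## 4. Proof of Theorem B

### 4.1. The shooting problem

For small $\varepsilon>0$ put $A=(a\varepsilon)^{1/(3-q)}$, $L^2=aA^{q-4}$ and $u(x)=Av(|x|/L)$. Equation (1) becomes
$$-\varepsilon^2\Delta v+\phi_vv=f_\varepsilon(v),\qquad f_\varepsilon(v)=\frac{f(Av)}{aA^{q-1}}=(1+o(1))v^{q-1}.$$
The $o(1)$ is uniform for $v>0$ in bounded sets. Put $f_\varepsilon=0$ on $(-\infty,0]$, and let $F_\varepsilon(v)=\int_0^vf_\varepsilon$.

For $s\in[s_0,s_1]$ solve
$$\begin{gathered}\varepsilon^2\Big(v''+\frac2rv'\Big)=Vv-f_\varepsilon(v),\qquad \mu'=-rv^2,\\ v(0)=e^{-s/\varepsilon},\qquad v'(0)=0,\qquad \mu(0)=1,\end{gathered} \tag{16}$$
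with $V$ and $\gamma$ given by (10). In integral form this is a locally Lipschitz Volterra system. Its solution is unique and depends continuously on $(s,\varepsilon)$.

Let $z\le\infty$ be the first zero of $v$. If $z$ is finite, then $v'(z)<0$, and we extend $v$ by zero and $\mu$ by a constant beyond $z$. We seek parameters with $z=\infty$ and $\mu(\infty)=0$. All estimates below hold for small $\varepsilon$, uniformly in $s$.

On $(0,z)$ define the energy $E$ by
$$E=\tfrac12\varepsilon^2v'^2-\tfrac12Vv^2+F_\varepsilon(v),\qquad\text{so that}\qquad E'=-\tfrac2r\varepsilon^2v'^2-\tfrac12V'v^2. \tag{17}$$
Extend $E$ by a constant beyond $z$. Fix $M$ with $M^{q-2}>q$. As long as $v\le M$, (17) gives $E\le E(0)+M^2/2\le M^2/2$. Hence $\frac12\varepsilon^2v'^2+F_\varepsilon(v)\le M^2$, and so
$$v<M,\qquad \varepsilon|v'|\le2M\qquad\text{on }[0,z). \tag{18}$$

We also have
$$\varepsilon^2(rv)''=\big(V-f_\varepsilon(v)/v\big)\,rv. \tag{19}$$
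The coefficient is at most $1$, so comparison gives
$$v(r)\le e^{(r-s)/\varepsilon}. \tag{20}$$
In particular $V\ge1/2$ and $v'>0$ on $(0,s_0/2]$. Consequently $rV\ge s_0/4$ for $r\ge s_0/2$.

On a fixed compact interval $U\subset(0,\infty)$, there is $\sigma>0$ such that the coefficient in (19) is bounded below by a positive constant wherever $v\le\sigma$. Comparison with $\cosh$ gives
$$0<v\le\sigma\ \text{ on }[r-h,r+h]\subset U\quad\Longrightarrow\quad v(r)\le Ce^{-ch/\varepsilon}. \tag{21}$$

We shall count oscillations of $y=r^Kv$. Critical points of $y$ always mean those in $(0,z)$. They lie beyond $s_0/2$, and at each of them
$$\varepsilon^2y''/y=V-f_\varepsilon(v)/v-\varepsilon^2K(K-1)/r^2. \tag{22}$$
Fix $\eta>0$ so small that
$$2\eta^{q-2}<s_0/8,\qquad \eta^2\int_{s_0}^\infty r^{1-2K}dr<\mu_{s_1}(\infty). \tag{23}$$
Since $v^{q-2}=y^{q-2}/r$, formula (22) shows that
$$y''>0\quad\text{at every critical point where }y\le\eta. \tag{24}$$

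### 4.2. The limit $\varepsilon\to0$

Take $\varepsilon_n\to0$ and $s_n\to s$ in $[s_0,s_1]$, and index the solutions by $n$. By (17) and (18), along a subsequence $\mu_n,V_n,\gamma_n,E_n$ converge locally uniformly on $(0,\infty)$. In this subsection $\mu,V,\gamma,E$ denote the limits. They satisfy (10).

**Blow-ups.** Let $r_n\to r>0$. Along a subsequence, $v_n(r_n+\varepsilon_n\,\cdot)$ converges in $W^{1,\infty}_{\rm loc}(\mathbb R)$ to a nonnegative solution $w$ of (6), with parameter $V(r)$ and energy $E(r)$.

To see this, first let $r_n\le z_n$. By (16) and (18) we get such a limit on $(-\infty,0]$. It is either zero or extends to a positive solution on $\mathbb R$, and in both cases the convergence extends to $\mathbb R$. If $z_n$ is bounded, the choice $r_n=z_n$ shows that $E_n(z_n)\to0$. This covers the case $r_n>z_n$.

In particular $E_{\min}(V)\le E\le0$. By (20), $E=0$ and $\mu=1$ on $(0,s]$.

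**Averaging.** We have the weak* limits
$$v_n^2\rightharpoonup\langle w^2\rangle,\qquad \varepsilon_n^2v_n'^2\rightharpoonup\langle\dot w^2\rangle,$$
where the averages are taken at $(E(r),V(r))$. Indeed, replacing these bounded functions by their means over $[r,r+\varepsilon_n\tau]$ does not change their weak* limits. For fixed $r$, every limit of such a mean is the corresponding mean of a blow-up over $[0,\tau]$. As $\tau\to\infty$, that mean tends to the orbit average, uniformly over solutions with the given energy. Dominated convergence proves the assertion.

Consequently
$$\mu'=-r\langle w^2\rangle,\qquad E'=-\tfrac2r\langle\dot w^2\rangle-\tfrac12V'\langle w^2\rangle.$$
By (7), $r^2J(E,V)$ is locally constant where $E_{\min}<E<0$. By continuity, on each component $(\alpha,\beta)$ of $\{E<0\}$,
$$r^2J(E,V)=J_0\alpha^2V(\alpha)^{2/\kappa}>0. \tag{25}$$
Thus $E>E_{\min}$ everywhere. Since $J$ is strictly increasing in $E$, (25) gives $r^\kappa V(r)>\alpha^\kappa V(\alpha)$ on $(\alpha,\beta)$, with equality at $\beta$ if $\beta<\infty$. Hence
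$$\gamma(\alpha)\le\kappa,\qquad\text{and}\qquad \gamma(\beta)\ge\kappa\ \text{ if }\beta<\infty. \tag{26}$$

Averaging gives no information about sparse oscillations where $E=0$. To control these, define on $(0,z_n)$
$$P_n=E_n+\frac{4\varepsilon_n^2}{(q+2)r}v_nv_n'.$$
Differentiate, and substitute
$$f_{\varepsilon_n}(v_n)v_n=qE_n-\tfrac q2\varepsilon_n^2v_n'^2+\tfrac q2V_nv_n^2+o(1)v_n^2.$$
The terms in $v_n'^2$ cancel. On compact subsets of $(0,\infty)$ we obtain
$$P_n'=\Big(\frac{(\gamma-\kappa)V}{2r}+o(1)\Big)v_n^2-\frac{4q}{(q+2)r}P_n+O(\varepsilon_n^2|v_nv_n'|).$$
Also $P_n\ge\frac14\varepsilon_n^2v_n'^2-v_n^2$, so $\varepsilon_n^2|v_nv_n'|\le C\varepsilon_n(v_n^2+|P_n|)$. Therefore
$$P_n'=\Big(\frac{(\gamma-\kappa)V}{2r}+o(1)\Big)v_n^2+O(|P_n|),\qquad P_n\ge-v_n^2. \tag{27}$$

**Lemma 6.** *Let $U\subset(0,\infty)$ be a compact interval, and let $r_n,m_n\in U\cap(0,z_n)$. Assume*
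$$m_n\to m\in\operatorname{int}U,\qquad \liminf v_n(m_n)>0,\qquad v_n(r_n)\to0,\qquad P_n(r_n)\le o(\varepsilon_n).$$

*(a) If $\gamma<\kappa$ on $U$ and $r_n<m_n$, then $E\not\equiv0$ on every right neighbourhood of $m$.*

*(b) If $\gamma>\kappa$ on $U$ and $r_n>m_n$, then $E\not\equiv0$ on every left neighbourhood of $m$.*

*Proof.* We prove (a). Reversing the direction of $r$ gives (b).

By (18), $\int_{r_n}^{m_n}v_n^2\ge c\varepsilon_n$. For $r\ge m_n$ in $U$, put $N(r)=\varepsilon_n+\int_{m_n}^rv_n^2$. By (27), $P_n'\le-cv_n^2+C|P_n|$. Integrating from $r_n$ with a bounded integrating factor gives $P_n\le-cN$. Hence
$$v_n^2\ge cN.$$
In particular $v_n$ does not reach zero in $U$.

Let $\varepsilon_n\le\xi\le1/2$. Consider a subinterval of length $C\varepsilon_n\log(1/\xi)$ on which $N\ge\xi$, with $C$ large. By (21), it contains a point where $v_n>\sigma$. By (18), it therefore contributes at least $c\varepsilon_n$ to $N$. So $N$ grows from $\xi$ to $2\xi$ within a distance $C\xi\log(1/\xi)$, as long as we remain in $U$.

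Sum over $\xi=2^j\varepsilon_n$. For each small fixed $\xi_0$, the function $N$ reaches $\xi_0$ within a distance $C\xi_0\log(1/\xi_0)$ of $m_n$. But if $E\equiv0$ on $[m,m+h]$, averaging gives $N(m+h)\to0$. This is a contradiction when $\xi_0$ is small. ∎

**Lemma 7.** *The limit satisfies $\mu=\mu_s$ on $[0,R_3]$. Moreover, $E<0$ on $(s,R(s))$ and $E=0$ on $[R(s),R_3]$.*

*Proof.* Fix $h>0$. Suppose $v_n\to0$ uniformly on $[0,s+h]$ along a subsequence. Then the coefficient in (19) tends to $1$ there. Comparison gives $v_n(s+h)\ge e^{(h-o(1))/\varepsilon_n}$, a contradiction.

So every subsequence has a nonzero blow-up in $[s,s+h]$. Every nonzero blow-up has supremum at least $V^K$. Letting $h\to0$ and using (20), we find $m_n\to s$ with $\liminf v_n(m_n)>0$.

At $r_n=s/2$, both $v_n$ and $v_n'$ are exponentially small, by (20) and (16). Also $\gamma=0$ on $(0,s]$. By Lemma 6(a), points with $E<0$ accumulate at $s$. By (26), no component of $\{E<0\}$ ends near $s$. Hence there is a component $(s,\beta)$.

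On this component $J=J_0s^2/r^2$ by (25). By scaling, $\langle w^2\rangle=(s/r)^{2K\kappa}g((r/s)^\kappa V)$. Thus $\mu$ solves (11), and $\beta=R(s)$.

Beyond $R(s)$, the function $\mu$ agrees with $\mu_s$ as long as $E=0$. By (15) and (26), no new component can begin in $[R(s),R_3]$. ∎

**Proposition 8.** *For all small $\varepsilon$ and all $s\in[s_0,s_1]$, the solution of (16) has the following properties.*

1. *Every critical point of $y$ in $(0,R_2]$ is nondegenerate.*
2. *If $z>R_2$ and $y'<0$ on $(R_1,R_2)$, then $y(R_2)<\eta$.*
3. *If $R_1<z$ is a local maximum of $y$, then $z<\infty$ and $y'<0$ on $(R_1,z]$.*

*Moreover, as $\varepsilon\to0$, uniformly in $s$:*

4. *The number of local maxima of $y$ in $(0,R_1]\cap(0,z)$ tends to infinity, and $1-\int_0^{R_2}rv^2\,dr\to\mu_s(\infty)$.*

*Proof.* By contradiction, it suffices to consider sequences as above.

(1) A blow-up at critical points has $\dot w(0)=0$. Since $E>E_{\min}$, we have $w(0)\ne V^K$. So the right side of (22) has the nonzero limit $V-w(0)^{q-2}$.

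(2) A blow-up at points of $[R_1+\delta/2,R_2]$ has zero energy and is nonincreasing on $(-\infty,0]$. It must therefore vanish. So $v_n\to0$ uniformly on this interval.

(3) Let $m_n=R_1(s_n)$ be a local maximum. By (22), $\liminf v_n(m_n)>0$. If the conclusion fails, one of two cases occurs along a subsequence.

In the first case, $y_n$ has a next critical point $r_n\le R_2$. It is a minimum by (1). Its blow-up has zero energy, $\dot w(0)=0$ and $w(0)\le V^K$, so it vanishes. Thus $v_n(r_n)\to0$. Since $v_n'(r_n)=-Kv_n(r_n)/r_n$, we get
$$P_n(r_n)=\big(-V(r_n)/2+o(1)\big)v_n(r_n)^2<0.$$

In the second case, $z_n>R_2$ and $y_n'<0$ on $(R_1,R_2]$. As in (2), $v_n\to0$ uniformly on $[R_1+\delta/2,R_2]$. By (21), $v_n$ is exponentially small on the middle half of this interval. By the mean value theorem, so is $v_n'$ at some point $r_n$ there. Hence $P_n(r_n)=o(\varepsilon_n)$.

In both cases Lemma 6(b), with $U=[R(s),R_3(s)]$, contradicts Lemma 7.

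(4) Blow-ups at any point of $(s,R(s))$ are nonconstant and periodic. So every neighbourhood of such a point contains a local maximum of $y_n$ for large $n$. The last assertion follows from Lemma 7. ∎

### 4.3. Choice of the parameters

We now return to the solutions of (16) for small $\varepsilon$. By Proposition 8(1), the number of critical points of $y$ in $(0,R_1]$ is finite and locally bounded in $(s,\varepsilon)$. Let $m$ be the last local maximum among them. Exactly one of the following holds:

- **(Z)** $z<\infty$ and $y'<0$ on $(m,z]$;
- **(T)** $y$ has a further critical point in $(m,z)$;
- **(D)** $z=\infty$ and $y'<0$ on $(m,\infty)$.

Let $\mathcal D$ be the set of parameters of type (D). Let $\mathcal N(s,\varepsilon)$ count the local maxima in $(0,R_1]$ that are followed by a further critical point before $z$.

*The set $\mathcal D$ is closed, and $\mathcal N$ is locally constant outside it.* We check the two other types.

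In case (Z), the zero $z$ is simple and all critical points before it are nondegenerate. This configuration persists under small changes of the parameters. For nearby parameters, $\mathcal N$ counts all the maxima except the last.

In case (T), we have $m<R_1$ by Proposition 8(3). The next critical point is a nondegenerate minimum. If it lies in $(0,R_2]$, this follows from Proposition 8(1). Otherwise it follows from Proposition 8(2) and (24). So type (T) and the value of $\mathcal N$ persist.

Fix any small $\varepsilon_1>0$. Let $N_0$ bound $\mathcal N$ on $[s_0,s_1]\times\{\varepsilon_1\}$. By Proposition 8(4), there is $\varepsilon_2\in(0,\varepsilon_1)$ such that $\mathcal N>N_0$ on $[s_0,s_1]\times\{\varepsilon_2\}$. The rectangle $Q=[s_0,s_1]\times[\varepsilon_2,\varepsilon_1]$ is connected, so it meets $\mathcal D$. Define on $Q$
$$\Theta_1=\begin{cases}\operatorname{dist}(\cdot,\mathcal D\cap Q)&\text{if }\mathcal N>N_0,\\-\operatorname{dist}(\cdot,\mathcal D\cap Q)&\text{if }\mathcal N\le N_0,\end{cases}$$
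$$\Theta_2=1-\int_0^{R_2}rv^2\,dr-\int_{R_2}^\infty r\min\{v,\eta r^{-K}\}^2\,dr.$$

The function $\Theta_1$ is continuous. It is nonnegative on the side $\varepsilon=\varepsilon_2$ and nonpositive on the side $\varepsilon=\varepsilon_1$.

Since a finite first zero is simple, the extended function $v$ depends continuously on the parameters at each $r$. So $\Theta_2$ is continuous by dominated convergence. By Proposition 8(4) and (23), it is negative on the side $s=s_0$ and positive on the side $s=s_1$.

The Poincaré–Miranda theorem gives a common zero of $\Theta_1$ and $\Theta_2$. This point lies in $\mathcal D$. Hence $v>0$ everywhere, and Proposition 8(2) gives $v\le\eta r^{-K}$ on $[R_2,\infty)$.

Now $\Theta_2=0$ says that $\mu(\infty)=0$. Therefore $\mu(r)=\int_r^\infty tv^2\,dt>0$, and (10) and (3) give $V=\phi_v$. So $u=Av(|x|/L)$ is a positive classical solution of (1).

Finally, $2K>3$ and $R_2$ is bounded on $[s_0,s_1]$. So $v$ is bounded in $L^2(\mathbb R^3)\cap L^\infty(\mathbb R^3)$, independently of $\varepsilon$. The equation gives $\Delta v\in L^2$, hence $u\in H^2(\mathbb R^3)$. Testing (1) with $u$, we obtain
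$$\int|\nabla u|^2+\int\phi_uu^2=\int f(u)u\le CA^qL^3=C'A^{(5q-12)/2},\qquad |u|_\infty\le MA.$$
Both bounds tend to $0$ as $\varepsilon_1\to0$. This proves Theorem B. ∎
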